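\documentclass[12pt]{amsart}

\usepackage{times}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}

\title[Character bounds and inclusion--exclusion]{Character bounds for the
symmetric groups from Jucys--Murphy elements \\ and an inclusion--exclusion
formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the bound of Rattan and \'Sniady on the irreducible
characters of $S_n$ indexed by balanced Young diagrams. The argument yields
more: if a Young diagram $\lambda$ with $n$ boxes has at most $A$ rows and at
most $A$ columns, then
$$ \left| \frac{\Tr \rho^{\lambda}(\pi)}{\dim \rho^{\lambda}} \right| \leq
\left( \frac{6eA}{n} \right)^{|\pi|} $$
for all $\pi\in S_n$, where $|\pi|$ is $n$ minus the number of cycles of $\pi$.
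The proof writes a multiple of the character as an alternating sum of
$2^{|\pi|}$ traces of products of Jucys--Murphy elements, and bounds each trace
by an operator norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters of large symmetric groups}

Let $\lambda$ be a Young diagram with $n$ boxes and let $\rho^\lambda$ be the
corresponding irreducible representation of $S_n$. By the \emph{character} of
$\lambda$ we mean the ratio
$$ \chi^{\lambda}(\pi)=\frac{\Tr\rho^\lambda(\pi)}{\dim\rho^\lambda}. $$
The \emph{length} $|\pi|$ of $\pi\in S_n$ is the least number of transpositions
whose product is $\pi$; it equals $n$ minus the number of cycles of $\pi$. We
are interested in how fast the character decays as the length grows.

Diagrams with $O(\sqrt n)$ rows and columns are called \emph{balanced}. For
these, Biane \cite{Biane} showed that $\chi^\lambda(\pi)=O(n^{-|\pi|/2})$ when
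$\pi$ is fixed and $n\to\infty$. Rattan and \'Sniady \cite[Theorem 1]{RS}
obtained the following estimate, which is uniform in $\pi$.

\begin{theorem}[Rattan and \'Sniady]
\label{theo:RS}
Given $C>0$, one can find $D$ such that
\begin{equation}
\label{eq:RS}
|\chi^{\lambda}(\pi)| <
\left( \frac{D \max(1,\frac{|\pi|^2}{n})}{\sqrt{n}} \right)^{|\pi|}
\end{equation}
for all $n$, all Young diagrams $\lambda$ with $n$ boxes and no more than
$C\sqrt n$ rows and columns, and all $\pi\in S_n\setminus\{\id\}$.
\end{theorem}

We leave out the identity only because both sides of \eqref{eq:RS} are then
equal to $1$. The purpose of this article is to give a simple proof of
Theorem~\ref{theo:RS}. It costs nothing extra to prove the following stronger
statement, in which the diagram need not be balanced. Both theorems are proved
in Section~\ref{sec:bound}.

\begin{theorem}[Main result]
\label{theo:main}
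Suppose that a Young diagram $\lambda$ with $n$ boxes has at most $A$ rows and
at most $A$ columns. Then for every $\pi\in S_n\setminus\{\id\}$
\begin{equation}
\label{eq:main}
|\chi^{\lambda}(\pi)| < \left( \frac{6eA}{n} \right)^{|\pi|}.
\end{equation}
\end{theorem}

The rest of the introduction describes the earlier proofs of
Theorem~\ref{theo:RS} and the idea of the present one.

\subsection{Earlier proofs}

The proof in \cite{RS} has four stages: a generalization of the Frobenius
formula to arbitrary permutations, a positivity theorem for the expansion of
characters in shifted Boolean cumulants, a comparison with Stanley's formula for
a formal rectangle with a negative side, and a count of factorizations of $\pi$.

F\'eray and \'Sniady \cite{FS} found a second proof. They showed that, for an
absolute constant $a$,
\begin{equation}
\label{eq:FS}
|\chi^{\lambda}(\pi)| \leq \left( \frac{a\max(A,|\pi|)}{n} \right)^{|\pi|}.
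\end{equation}
They first establish Stanley's character formula for an arbitrary diagram, which
is a signed sum over colored factorizations of $\pi$, and then estimate that
sum.

A third proof follows from the recent inequality of Teyssier \cite{Teyssier},
\begin{equation}
\label{eq:Teyssier}
|\chi^{\lambda}(\pi)| \leq \left( \frac{5\delta s^2}{n^2} \right)^{|\pi|},
\end{equation}
where $s$ is the largest hook length of $\lambda$ and $\delta$ is the length of
its diagonal. This settled the conjecture of Moore and Russell
\cite[Conjecture 3]{RS} that the factor $\max(1,|\pi|^2/n)$ can be removed from
\eqref{eq:RS}. Teyssier applies the Murnaghan--Nakayama rule with a carefully
chosen order of the ribbons. To count the resulting tableaux he uses a
correlation inequality of Chan and Pak for skew shapes and an identity of
Stanley for rectangles.

Theorem~\ref{theo:main} gives a new proof of that conjecture as well. Up to the
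values of the constants it contains \eqref{eq:FS}, and also
\eqref{eq:Teyssier}, since we may take $A=s$ and since $n\leq\delta s$. It is
stronger than both when $|\pi|\gg s$ and $\delta s\gg n$. We have not found it
in this generality in the literature.

\subsection{Inclusion--exclusion formula for characters}

Our proof uses none of the character formulas above, and it counts neither
factorizations nor tableaux. It needs one textbook fact: the eigenvalues of a
Jucys--Murphy element are contents of boxes. Hence a sum of distinct
transpositions $(a,b)$ with a common point $a$ has norm at most $A$ in
$\rho^\lambda$, however many terms it has.

Now multiply $m=|\pi|$ such sums, each with about $n$ terms. The product has
norm at most $A^m$. If the common points are suitably chosen, then every term of
the product in which the points $b$ are distinct is conjugate to $\pi$. This
suggests the bound $(A/n)^m$, and the only obstacle comes from the terms in
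which some point $b$ is repeated. We do not estimate these terms. Instead we
vary the range of $b$ and cancel them exactly by inclusion--exclusion
(Theorem~\ref{theo:formula}).

Both ingredients are old. Powers of a Jucys--Murphy element are central to
Biane's work on characters \cite{Biane}. Products of the kind used here appear,
in the regular representation, in Okounkov's paper \cite{Okounkov}, and
F\'eray's proof of Stanley's formula \cite{Feray} also relies on Jucys--Murphy
elements. The alternating sum is the classical polarization identity, familiar
from Ryser's formula for the permanent \cite{Ryser}. The principle that the
multilinear part of a polynomial can be extracted at a cost exponential in the
degree is known in analysis; see for example \cite{OOS}. Our contribution is to
combine the two ingredients.

\subsection{Open problem: the best constant}

The ratio $A/n$ in \eqref{eq:main} is of the right order. Indeed, for a
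rectangle with $p$ rows and $A\geq 2p$ columns, formula \eqref{eq:content} below
shows that the character of a transposition is $(A-p)/(n-1)>A/(2n)$. We have not
tried to optimize the constant $6e$. The trivial representation shows that it
cannot be replaced by a number smaller than $1$, and we do not know its best
value. The same question for \eqref{eq:FS} was raised in \cite{FS}.

\section{Young diagrams and Jucys--Murphy elements}
\label{sec:JM}

We take $\rho^\lambda$ to be unitary, and we extend $\rho^\lambda$ and
$\chi^\lambda$ linearly to the group algebra $\mathbb{C}[S_n]$. With $\|\cdot\|$
denoting the operator norm, we then have
\begin{equation}
\label{eq:trace}
|\chi^\lambda(x)|\leq\|\rho^\lambda(x)\| \qquad\text{for } x\in\mathbb{C}[S_n].
\end{equation}

The \emph{content} of the box in row $u$ and column $v$ is $c(\square)=v-u$. The
\emph{Jucys--Murphy elements} are
$$ X_j=(1,j)+(2,j)+\cdots+(j-1,j), \qquad 1\leq j\leq n. $$
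It is classical \cite{Jucys,Murphy} that \emph{every eigenvalue of
$\rho^\lambda(X_j)$ is the content of a box of $\lambda$}; a derivation is
recalled at the end of this section. For a point $a\in\{1,\dots,n\}$ and a set
$B\subseteq\{1,\dots,n\}\setminus\{a\}$ we put
$$ X_{a,B}=\sum_{b\in B}(a,b). $$

\begin{lemma}
\label{lem:norm}
If $\lambda$ has at most $A$ rows and at most $A$ columns, then
$$\|\rho^\lambda(X_{a,B})\|\leq A.$$
\end{lemma}

\begin{proof}
The element $X_{a,B}$ is conjugate by a permutation to $X_{|B|+1}$. Thus the
eigenvalues of $\rho^\lambda(X_{a,B})$ are contents of boxes of $\lambda$, and
so lie in $[-A,A]$. This operator is a sum of unitary involutions. It is
therefore self-adjoint, and its norm is the largest modulus of an eigenvalue.
\end{proof}

To show how little the classical fact involves, we recall how it follows from
the branching rule. The sum $T_j$ of all transpositions of $S_j$ is central, so
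it acts by a scalar $t_\mu$ in each irreducible representation $\rho^\mu$ of
$S_j$. Let $y=\sum_{p,q}\sgn(q)\,pq$ be the Young symmetrizer of $\mu$, where
$p$ preserves the rows and $q$ preserves the columns. A box fixed by $pq$ is
fixed by both $p$ and $q$. Hence $pq$ is a transposition only if one factor is
that transposition and the other is the identity. Comparing the coefficients of
the identity in $T_jy=t_\mu y$, we see that $t_\mu$ is the number of pairs of
boxes in a common row minus the number of pairs in a common column. That is,
\begin{equation}
\label{eq:content}
t_\mu=\sum_{\square\in\mu}c(\square).
\end{equation}
Restrict $\rho^\lambda$ to $S_j$ and then to $S_{j-1}$. By the branching rule,
the space splits into pieces labeled by diagrams $\nu\subset\mu\subseteq\lambda$
with $j-1$ and $j$ boxes respectively. On such a piece $X_j=T_j-T_{j-1}$ acts by
$t_\mu-t_\nu$, which is the content of the box $\mu\setminus\nu$.

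\section{Characters and the inclusion--exclusion formula}
\label{sec:formula}

Let $\pi\in S_n\setminus\{\id\}$, let $k_1,\dots,k_l\geq 2$ be the lengths of
its non-trivial cycles, and put
$$ m=|\pi|=(k_1-1)+\cdots+(k_l-1). $$
We define
$$ (a_1,\dots,a_m)=(\underbrace{1,\dots,1}_{k_1-1},\
\underbrace{2,\dots,2}_{k_2-1},\ \dots,\ \underbrace{l,\dots,l}_{k_l-1}). $$
A product of $k-1$ distinct transpositions with a common point is a cycle on the
$k$ points involved. It follows that the permutation
\begin{equation}
\label{eq:word}
(a_1,b_1)(a_2,b_2)\cdots(a_m,b_m)
\end{equation}
is conjugate to $\pi$ whenever $b_1,\dots,b_m\in\{l+1,\dots,n\}$ are distinct.

\begin{theorem}[Inclusion--exclusion formula]
\label{theo:formula}
Let $B_1,\dots,B_m$ be disjoint subsets of $\{l+1,\dots,n\}$, each with $h$
elements, and write $B_I=\bigcup_{i\in I}B_i$. Then
\begin{equation}
\label{eq:formula}
m!\,h^m\,\chi^\lambda(\pi)=\sum_{I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}\,
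\chi^\lambda\big(X_{a_1,B_I}\cdots X_{a_m,B_I}\big).
\end{equation}
\end{theorem}

\begin{proof}
The product $X_{a_1,B_I}\cdots X_{a_m,B_I}$ is the sum of the permutations
\eqref{eq:word} over all sequences $(b_1,\dots,b_m)$ with entries in $B_I$.

Fix a sequence with entries in $B_1\cup\cdots\cup B_m$, and let $J$ be the set
of those $i$ for which $B_i$ contains one of its entries. On the right-hand side
of \eqref{eq:formula} this sequence is counted with the coefficient
$$ \sum_{J\subseteq I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}=
\begin{cases} 1 & \text{if } J=\{1,\dots,m\},\\ 0 & \text{otherwise.}
\end{cases} $$
A sequence of length $m$ meets all $m$ sets $B_i$ precisely when it has one
entry in each. There are $m!\,h^m$ such sequences. Each has distinct entries and
so contributes $\chi^\lambda(\pi)$.
\end{proof}

For example, when $\pi$ is a $3$-cycle in $S_3$, formula \eqref{eq:formula} is
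obtained by applying $\chi^\lambda$ to the identity
$$ (1,2)(1,3)+(1,3)(1,2)=\big[(1,2)+(1,3)\big]^2-(1,2)^2-(1,3)^2. $$

\section{Upper bound on characters}
\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We keep the notation of Section~\ref{sec:formula} and set
$h=\lfloor (n-l)/m\rfloor$, so that sets $B_1,\dots,B_m$ as in
Theorem~\ref{theo:formula} exist. Since $l+m=k_1+\cdots+k_l\leq n$, we have
$h\geq1$. Since $l\leq m$, we also have
$$ n< l+m(h+1)\leq m(h+2)\leq 3mh. $$
By \eqref{eq:trace} and Lemma~\ref{lem:norm}, each of the $2^m$ summands in
\eqref{eq:formula} has modulus at most $A^m$. Using $m!\geq(m/e)^m$, we conclude
that
\[ |\chi^\lambda(\pi)|\leq\frac{(2A)^m}{m!\,h^m}
\leq\left(\frac{2eA}{mh}\right)^m<\left(\frac{6eA}{n}\right)^m. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:RS}]
Theorem~\ref{theo:main} with $A=C\sqrt n$ gives
$$ |\chi^\lambda(\pi)|<\left(\frac{6eC}{\sqrt n}\right)^{|\pi|}, $$
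which implies \eqref{eq:RS} with $D=6eC$.
\end{proof}

\end{document}
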